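# Linear Time Algorithms for Approximating the Triplet and Quartet Distances Between Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The triplet distance between two rooted trees with $n$ labeled leaves counts the sets of three leaves on which the trees disagree. The quartet distance between unrooted trees does the same for sets of four leaves. For trees of arbitrary degree, published algorithms compute them in $O(n\log n)$ and $O(n^{1.48})$ time. The two problems are at least as hard as counting inversions and counting 4-cycles, respectively, for which no linear time algorithms are known.

We show that these obstacles concern only the low order digits of the answer. We give a randomized algorithm that computes either distance within a factor $1\pm\varepsilon$ in $O(n+\varepsilon^{-2}\operatorname{polylog} n)$ expected time, for all degrees and however small the distance is. Linear time thus suffices for a relative error of $\operatorname{polylog}(n)/\sqrt n$. A second algorithm is cache oblivious, does no sorting, and uses $O(n/B)$ I/Os. Both work for subtrees with any fixed number of leaves. The same framework gives an exact algorithm for the triplet distance between phylogenetic networks of any fixed level, reducing the dependence on $n$ from $O(n^3)$ to $O(n\log n)$.

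## 1 Introduction

A phylogenetic tree records a hypothesis about how $n$ species descend from common ancestors. Different genes and reconstruction methods support different hypotheses, so a study often ends with many trees on the same species and the need to measure how far apart they are. The Robinson–Foulds distance [27] can be computed in linear time [13], but moving one leaf can take it from zero to its maximum. The triplet distance [15] and the quartet distance [18] are much finer measures, and a long line of work has tried to make them equally cheap.

Brodal and Mampentzidis [9] gave the first triplet distance algorithm that is efficient in external memory. They left three questions open. Can its I/O cost be lowered to that of sorting? Can the triplet distance be computed in $O(n)$ time? Can the quartet distance be computed faster, and in external memory? Dudek and Gawrychowski [17] later gave evidence that no exact near-linear time algorithm exists for the quartet distance.

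In this paper we answer all three questions positively for randomized algorithms that may make a small relative error. We do not obtain an exact linear time algorithm.

**Problem Definition.** All trees are unordered and have leaf set $L=\{1,\dots,n\}$. Rooted trees have no nodes with one child, and unrooted trees have no nodes of degree two. A set of leaves *induces* the tree obtained by taking the smallest subtree that connects them and suppressing such nodes. The *triplet distance* of two rooted trees is the number of 3-element sets that induce different trees. The *quartet distance* of two unrooted trees is the number of 4-element sets that induce different trees. Degrees are unbounded, so an induced tree may be a star. An *$\varepsilon$-estimate* of a number $D$ is a number between $(1-\varepsilon)D$ and $(1+\varepsilon)D$.

Time is measured on a RAM with words of $\Theta(\log n)$ bits, the usual arithmetic, and access to random words. I/Os are counted in the cache oblivious model [20], with a cache of $M$ words and blocks of $B$ words.

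The table compares earlier results with ours. Here $d$ is the maximum degree. The last two rows concern networks with $N$ vertices and fixed level, and the first of them also assumes fixed in-degree.

| Year | Reference | Distance | Error | Time | I/Os |
|---|---|---|---|---|---|
| 2013 | Brodal et al. [7] | triplet | exact | $O(n\log n)$ | |
| 2017 | Brodal, Mampentzidis [9] | triplet | exact | $O(n\log n)$ | $O(\frac nB\log_2\frac nM)$ |
| 2013 | Brodal et al. [7] | quartet | exact | $O(dn\log n)$ | |
| 2019 | Dudek, Gawrychowski [17] | quartet | exact | $O(n^{1.48})$ | |
| new | Theorem 10 | both | $\varepsilon$ | $O(n+\varepsilon^{-2}\operatorname{polylog} n)$ | |
| new | Theorem 6 | both | $\varepsilon$ | $O(n/\varepsilon^2)$ | $O(n/B)$ |
| 2021 | Jansson et al. [22] | triplet, networks | exact | $O(N+n^3)$ | |
| new | Theorem 12 | triplet, networks | exact | $O(N+n\log n)$ | |

**Related Work.** The triplet distance was computed in quadratic time by Critchlow et al. [12] for binary trees and by Bansal et al. [3] for general trees. Sand et al. [28] reached $O(n\log^2 n)$ for binary trees, and Brodal et al. [7] reached $O(n\log n)$ for general trees. For the quartet distance, $O(n\log n)$ time is known for binary trees [8]. For networks, $O(n\log n)$ time is known at level one [23], while the algorithms for higher levels examine every triple [22].

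Less is known about approximation. Bansal et al. [3] gave a quadratic time 2-approximation of a parametric version of the quartet distance. Pattengale et al. [26] approximated the Robinson–Foulds distance by random projections. Chan and Pătraşcu [11] approximated the number of inversions in linear time for constant $\varepsilon$. The general reduction of Dell et al. [14] from approximate counting to decision multiplies the cost of a decision algorithm by $\varepsilon^{-2}\operatorname{polylog} n$. We know of no earlier linear time approximation scheme for either of our distances.

**Contribution.** Our main result, Theorem 10, computes an $\varepsilon$-estimate of the triplet or quartet distance in $O(n+\varepsilon^{-2}\operatorname{polylog} n)$ expected time. The cost of precision is added to the input size instead of multiplying it. Hence the time stays $O(n)$ down to $\varepsilon=\operatorname{polylog}(n)/\sqrt n$, and for a slightly larger $\varepsilon$ the failure probability can also be made polynomially small.

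Theorem 6 reduces each tree, independently of the other, to a sketch of $O(\varepsilon^{-2})$ words from which the distance can be estimated. The labels of the two trees are never matched up. As a result, $O(n/B)$ I/Os suffice when the cache holds $\Omega(\varepsilon^{-2}\log n)$ words.

Both theorems hold for any two relations of fixed arity that are computed by finite automata on trees. For arity three we also give an exact algorithm, which yields Theorem 12 on networks.

**Outline of the Paper.** Section 2 reviews earlier techniques. Section 3 introduces the representation of trees used throughout. Section 4 gives the external memory algorithm, and Section 5 the linear time algorithm. Section 6 treats networks, and Section 7 lists open problems.

## 2 Previous Approaches

**Exact Algorithms.** The algorithms in [7, 9, 28] assign every triple to a node or edge of the first tree. For each such anchor they color the leaves and count suitably colored triples in the second tree. In [9] the anchors are visited along a hierarchical decomposition of the first tree, and the second tree is contracted to the leaves of the current component. Each of the $\Theta(\log n)$ levels of the decomposition costs linear time.

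**Obstacles to Exact Linear Time.** Consider two caterpillars whose leaves are attached, from bottom to top, in two given orders. Adding a new leaf at the bottom of both increases their triplet distance by exactly the number of pairs on which the orders disagree. An exact linear time algorithm would therefore count inversions in linear time, for which the bound of [11] is $O(n\sqrt{\log n})$. The quartet distance is equivalent, up to polylogarithmic factors, to counting 4-cycles in a graph with $n$ edges. It is conjectured that even detecting a 4-cycle is impossible in $O(n^{4/3-\delta})$ time [17].

**Sampling and Sketching.** Uniformly random triples give only an additive approximation, since two trees can differ on a single triple. We instead start from the sketch of Alon, Matias and Szegedy [1], in its version for product domains [6, 21]. We also use Knuth's random walk estimator [25], guided by approximate counts in the manner of Jerrum, Valiant and Vazirani [24]. What we add is a way to evaluate these sketches on trees, globally and on subproblems, and a reduction of the number of leaves that costs only a constant number of evaluations.

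## 3 Classifiers

Fix a constant $k\ge2$ and write $[k]=\{1,\dots,k\}$. A *classifier* $F$ of arity $k$ on a label set $L$ is a deterministic bottom-up tree automaton whose transitions may vary from node to node. It consists of:

- a rooted tree with leaf set $L$, in which every internal node has a left and a right child;
- a set $Q$ of *states* and a set $\mathcal C$ of *classes*, both of constant size;
- a map $\delta_y:2^{[k]}\to Q$ for every leaf $y$, a map $\delta_v:Q\times Q\to Q$ for every internal node $v$, and an output map $Q\to\mathcal C$.

A tuple $x=(x_1,\dots,x_k)\in L^k$ puts *mark* $i$ on leaf $x_i$. A leaf $y$ gets the state $\delta_y(J)$, where $J$ is its set of marks. An internal node $v$ gets the state obtained by applying $\delta_v$ to the states of its children. The class $f(x)$ is the output for the state of the root.

Let $F_1$ and $F_2$ be classifiers with the same arity, labels and classes, computing $f_1$ and $f_2$. A tuple $x$ is a *conflict* if $f_1(x)\ne f_2(x)$. Throughout, $D$ denotes the number of conflicts. Hidden constants may depend on $k$, $|Q|$ and $|\mathcal C|$.

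**Lemma 1.** *Given two rooted trees or two unrooted trees, we can build in $O(n)$ time two classifiers for which $D/k!$ is the number of $k$-element sets that induce different trees.*

*Proof.* Root an unrooted tree at an internal node. As in [9], make the tree binary. A node with children $w_1,\dots,w_d$ is replaced by nodes $t_2,\dots,t_d$, where $t_j$ has the children $t_{j-1}$ and $w_j$, and $t_1=w_1$. We call $t_d$ an original node.

The states are an error state $\bot$ and the forests of rooted trees, without nodes with one child, whose leaves are distinct elements of $[k]$. A leaf gets the empty forest if it has no mark, the one-node tree $i$ if its only mark is $i$, and $\bot$ otherwise. An internal node passes on $\bot$ if a child has it, and otherwise takes the union of the forests of its children. An original node, in addition, joins the trees of this union under a new root if there are at least two.

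By induction, for a tuple of distinct labels, the state of an original node is the tree induced by the marked leaves below it. The class is the state of the root, viewed as an unrooted tree in the unrooted case. Tuples with a repeated label have class $\bot$ in both classifiers, and every $k$-element set corresponds to $k!$ tuples. ∎

The triplet and quartet distances are thus $D/6$ for $k=3$ and $D/24$ for $k=4$.

### 3.1 Contracting and Balancing

**Lemma 2.** *Given a classifier on $L$ and a nonempty set $K\subseteq L$, we can build in $O(|L|)$ time a classifier on $K$ that gives the same class to every tuple in $K^k$.*

*Proof.* A subtree without leaves in $K$ never receives a mark, so its root has a fixed state. Compute these states and delete the subtrees. A node that is left with one child applies a fixed map $Q\to Q$ to the state of that child. Working bottom-up, compose this map into the transition of the child and suppress the node. ∎

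For balancing we use the *modified centroid decomposition* of [9, Section 3.1]. It takes a binary tree with $m$ nodes and recursively splits each connected component $C$ by removing one node $u$. This leaves parts $C_l$, $C_r$ and $C_p$, possibly empty, containing the left child, the right child and the parent of $u$. Every component has at most one edge leading to a child outside it, called its *edge from below*. The recursion has depth at most $2+2\log_2m$ and takes $O(m\log m)$ time.

**Lemma 3.** *A classifier on $m$ labels can be turned in $O(m\log m)$ time into a classifier of height $O(\log m)$ that computes the same function.*

*Proof.* Given the marks in a component $C$, the state of its top node is a function $\phi_C:Q\to Q$ of the state at the lower end of its edge from below. If there is no such edge, $\phi_C$ is constant. Let an empty part stand for the identity map. If $C$ is split at an internal node $u$, then
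$$\phi_C(q)=\phi_{C_p}\bigl(\delta_u(\phi_{C_l}(q),\phi_{C_r}(q))\bigr).$$
If $u$ is a leaf with marks $J$, then $\phi_C(q)=\phi_{C_p}(\delta_u(J))$.

Create a node with state $\phi_C$ for every component $C$. Its children are the nodes of the nonempty parts, together with $u$ if $u$ is a leaf. A node with three children is replaced by two binary nodes, the lower of which has a pair of states as its state. A node with one child is suppressed as in Lemma 2. The number of states remains constant, the height is $O(\log m)$, and the state of the root determines the class. ∎

### 3.2 Counting with Weights

Let $a=(a^1,\dots,a^k)$ be a list of vectors in $\mathbb R^L$, and write $a(x)=\prod_{i}a^i_{x_i}$. Let $e_\sigma\in\mathbb R^{\mathcal C}$ be the unit vector of the class $\sigma$. Define
$$\Phi_F(a)=\sum_{x\in L^k}a(x)\,e_{f(x)}\qquad\text{and}\qquad\Delta(x)=e_{f_1(x)}-e_{f_2(x)}.$$
The function $\Phi_F$ is linear in each $a^i$, and
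$$\Phi_{F_1}(a)-\Phi_{F_2}(a)=\sum_{x\in L^k}a(x)\Delta(x).\tag{1}$$
Note that $\|\Delta(x)\|^2=2$ if $x$ is a conflict, and $\Delta(x)=0$ otherwise.

**Lemma 4.** *If the entries of $a$ are integers of $O(\log n)$ bits, then $\Phi_F(a)$ and all partial derivatives $\partial\Phi_F(a)/\partial a^i_y$ can be computed in $O(|L|)$ total time.*

*Proof.* Every node $v$ stores a *table* $Z_v$ of constant size. For $J\subseteq[k]$ and $q\in Q$, the entry $Z_v[J,q]$ is the sum of $\prod_{i\in J}a^i_{x_i}$ over all placements of exactly the marks $i\in J$ on leaves $x_i$ below $v$ that give $v$ the state $q$.

For a leaf $y$, the entry is $\prod_{i\in J}a^i_y$ if $q=\delta_y(J)$, and zero otherwise. For a node $v$ with children $l$ and $r$,
$$Z_v[J,q]=\sum_{J'\subseteq J}\ \sum_{\delta_v(q',q'')=q}Z_l[J',q']\,Z_r[J\setminus J',q''].\tag{2}$$
All entries have $O(\log n)$ bits, so each table takes constant time. The value $\Phi_F(a)$ is read from the entries of the root with $J=[k]$.

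The derivatives are computed in reverse, as in [4]. Equation (2) is linear in each child's table. Hence $\Phi_F(a)=\Lambda_v(Z_v)$ for a linear map $\Lambda_v$ that depends only on the entries of $a$ at leaves not below $v$. The map at the root is known, and $\Lambda_l$ is obtained from $\Lambda_v$ and $Z_r$ in constant time, and likewise $\Lambda_r$. At a leaf $y$ we differentiate the explicit polynomial $\Lambda_y(Z_y)$. ∎

## 4 The New Algorithm for External Memory

In this section we estimate $D$ in $O(n/\varepsilon^2)$ time and $O(n/B)$ I/Os.

**Overview.** For random $a$, the squared norm of (1) is proportional to $D$ in expectation. Tuples on which the trees agree cancel exactly, which is why the error is relative and not additive. The two terms of (1) are computed separately, each by scanning one tree.

### 4.1 The Main Algorithm

The following moment bound is essentially that of [6]. We need it with weights and with vector coefficients.

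**Lemma 5.** *Let $a^1,\dots,a^k$ be independent random vectors, each with 4-wise independent entries. Suppose $a^i_y$ has mean zero, variance $\omega^i(y)$, and fourth moment at most $3\omega^i(y)^2$. For vectors $v(x)$ in a Euclidean space, let $X=\|\sum_xa(x)v(x)\|^2$. Then*
$$\mathbb E X=\sum_x\|v(x)\|^2\prod_i\omega^i(x_i)\qquad\text{and}\qquad\mathbb EX^2\le3^k(\mathbb EX)^2.$$

*Proof.* By rescaling the $v(x)$ we may assume that all variances are one. For $k=1$, expanding the norm gives $\mathbb EX=\sum_y\|v(y)\|^2$ and
$$\mathbb EX^2\le3\sum_y\|v(y)\|^4+\sum_{y\ne z}\bigl(\|v(y)\|^2\|v(z)\|^2+2\langle v(y),v(z)\rangle^2\bigr)\le3(\mathbb EX)^2.$$

For $k>1$, let $u(y)=\sum_{x:\,x_1=y}v(x)\prod_{i\ge2}a^i_{x_i}$ and $X'=\sum_y\|u(y)\|^2$. Conditioned on $a^2,\dots,a^k$, the case $k=1$ shows that $X$ has mean $X'$ and second moment at most $3X'^2$. Now $X'$ is the squared norm of the concatenation of the vectors $u(y)$. It therefore has the same form as $X$, with $k-1$ random vectors, and the claim follows by induction. ∎

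Fix an odd prime $P>n$ of $O(\log n)$ bits. For each $i$, choose a random polynomial of degree at most three over $\mathbb Z_P$. Let $a^i_y$ be its value at $y$, represented as an integer of absolute value less than $P/2$. These entries are 4-wise independent and can be computed in constant time. They have mean zero, variance $s=(P^2-1)/12$, and fourth moment at most $3s^2$. By (1) and Lemma 5, the quantity
$$\frac{\|\Phi_{F_1}(a)-\Phi_{F_2}(a)\|^2}{2s^k}\tag{3}$$
has mean $D$ and variance at most $3^kD^2$.

We make $R=\lceil10\cdot3^k/\varepsilon^2\rceil$ independent choices of $a$, shared by all trees. The *sketch* of $F$ is the list of the $R$ values $\Phi_F(a)$, computed in $O(nR)$ time by Lemma 4. By Chebyshev's inequality, the average of (3) over the $R$ choices is an $\varepsilon$-estimate of $D$ with probability at least $9/10$.

### 4.2 Scaling to External Memory

Let a tree be given as a parenthesized string, as in the Newick format. One scan with a stack writes the binary tree of Lemma 1 in postorder, together with its subtree sizes. In this layout every subtree is contiguous. Any depth first traversal of such a layout takes $O(n/B)$ I/Os, whatever the order in which children are visited [9, Section 3.3]. We traverse the tree with the larger child first, and write each node to a new array when it is finished.

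We then scan the new array and evaluate (2) for all $R$ choices at once. A stack holds the tables of the finished nodes whose parents are unfinished. Apart from the top entry, it has one entry for each step to a smaller child on the current path, and there are at most $\log_2n$ such steps. The stack and the polynomials therefore occupy $O(\varepsilon^{-2}\log n)$ consecutive words. If they fit in the cache, only the scan causes further I/Os. We obtain the following.

**Theorem 6.** *Every tree can be mapped in $O(n/\varepsilon^2)$ time to a random sketch of $O(\varepsilon^{-2})$ words. From two sketches made with the same random choices, an $\varepsilon$-estimate of the triplet or quartet distance is obtained in $O(\varepsilon^{-2})$ time with probability at least $9/10$. There is a constant $c$ such that, if $\varepsilon^{-2}\log n\le n$ and $M\ge c(B+\varepsilon^{-2}\log n)$, a sketch is computed in $O(\lceil n/B\rceil)$ I/Os in the cache oblivious model.*

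Taking medians over $O(\log t)$ independent sketches, all pairwise distances among $t$ trees can be estimated in $O((tn+t^2)\varepsilon^{-2}\log t)$ time.

## 5 The New Linear Time Algorithm

In this section we replace the product $n\varepsilon^{-2}$ by the sum $n+\varepsilon^{-2}\operatorname{polylog}n$.

**Overview.** We first give an algorithm that takes $(n+\varepsilon^{-2})\operatorname{polylog}n$ time. It uses sketches only for crude estimates, which steer a random walk to a nearly uniform conflict. The precision comes from repeating the walk.

To remove the polylogarithmic factor from $n$, we run this algorithm on a small weighted sample of the labels. A uniform sample would fail, because all conflicts may involve the same few labels. We therefore need to estimate, for every label, the number of conflicts that contain it. We cannot afford the usual $\Theta(\log n)$ repetitions that would make all these estimates accurate. We show that a constant number suffices, because the sampling only needs the estimates to be rarely much too small.

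In this section a *weighting* consists of maps $\omega^1,\dots,\omega^k$ from the labels to $\{0,1,4,16,\dots\}$, with values of $O(\log n)$ bits. For $A\subseteq L^k$ let
$$W(A)=\sum_{\text{conflicts }x\in A}\ \prod_i\omega^i(x_i),\qquad W=W(L^k).$$
If all weights are one, then $W=D$.

### 5.1 Sampling Conflicts

**Lemma 7.** *Given two classifiers on $m\le n$ labels, a weighting, and $n^{-O(1)}\le\varepsilon<1$, an $\varepsilon$-estimate of $W$ can be computed with probability at least $1-1/n$ in expected time $O(m\log^4n+\varepsilon^{-2}\log^6n)$.*

*Proof.* Rename the labels to $1,\dots,m$ and balance both classifiers by Lemma 3. A *box* is a set
$$A=\{x_1\}\times\dots\times\{x_{j-1}\}\times I\times[m]^{k-j},$$
where $I$ is an interval. Starting from $[m]^k$, repeatedly split a box by halving its first factor that has more than one element. This gives a binary tree of fewer than $2m^k$ boxes, whose leaves are the single tuples. Its height is at most $h=k\lceil\log_2n\rceil$. We do not build this tree explicitly.

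*Estimates for boxes.* Let $a^i_y=\pm\sqrt{\omega^i(y)}$ with independent random signs, and let
$$X(A)=\tfrac12\Bigl\|\sum_{x\in A}a(x)\Delta(x)\Bigr\|^2.$$
By Lemma 5, $X(A)$ has mean $W(A)$ and variance at most $3^kW(A)^2$. For a single tuple, $X(\{x\})=W(\{x\})$ always holds.

Put $\gamma=1/(4h)$. The average of $O(\gamma^{-2})$ independent copies of $X(A)$ is a $\gamma$-estimate of $W(A)$ with probability at least $3/4$. Let $\widehat W(A)$ be the median of $O(\log n)$ such averages. The same $O(\log^3n)$ choices of $a$ are used for all boxes. By the Chernoff bound and a union bound, with probability at least $1-1/(2n)$ every $\widehat W(A)$ is a $\gamma$-estimate of $W(A)$. We analyze the rest under this event. Outside it, the algorithm may stop with any answer if it meets a division by zero.

*Computing an estimate.* Fix one choice of $a$ and one classifier $F$. Write $a^j|_I$ for $a^j$ with the entries outside $I$ set to zero. For $j\in[k]$ and $0\le t\le m$, let *version* $(j,t)$ consist of the tables of Lemma 4 for the vectors
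$$(0,\dots,0,\ a^j|_{[t]},\ a^{j+1},\dots,a^k).$$
Changing an entry at one leaf changes only the $O(\log n)$ tables on its path to the root. By copying this path [16], we get the new version in $O(\log n)$ time and keep the old one. All versions are thus built in $O(m\log n)$ time.

Consider a box $A$ with $I=\{t'+1,\dots,t\}$. In temporary copies of the versions $(j,t)$ and $(j,t')$, restore the entries $a^i_{x_i}$ for $i<j$. By linearity in the $j$-th vector, the difference of the two values of $\Phi_F$ is $\sum_{x\in A}a(x)e_{f(x)}$. Doing this for both classifiers gives $X(A)$ in $O(\log n)$ time. Hence, after $O(m\log^4n)$ preprocessing, any $\widehat W(A)$ is computed in $O(\log^4n)$ time.

*The walk.* If $\widehat W([m]^k)=0$, then $W=0$ and we return zero. Otherwise we walk down from the root. At a box with children $A_0$ and $A_1$, we move to $A_b$ with probability
$$\frac{\widehat W(A_b)}{\widehat W(A_0)+\widehat W(A_1)}.$$
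Let $\pi(x)$ be the probability of ending at the tuple $x$, which is the product of the probabilities along its path. The walk returns $Y=W(\{x\})/\pi(x)$.

We have $\pi(x)>0$ exactly when $W(\{x\})>0$, so $\mathbb EY=W$. Each step from a box $A$ to a child $A_b$ has probability at least $\frac{1-\gamma}{1+\gamma}\cdot\frac{W(A_b)}{W(A)}$. The product of these bounds telescopes, and therefore
$$0\le Y\le\Bigl(\frac{1+\gamma}{1-\gamma}\Bigr)^hW\le e^{2/3}\,W<2W.$$
By Hoeffding's inequality, the average of $O(\varepsilon^{-2}\log n)$ independent walks is an $(\varepsilon/2)$-estimate of $W$ with probability at least $1-1/(2n)$.

A walk computes $O(\log n)$ estimates and takes $O(\log^5n)$ expected time. This covers tossing the biased coins by rejection and computing $Y$ as a quotient of two integers of $O(\log^2n)$ bits. We round each $Y$ with absolute error at most $\varepsilon/2$. Since $W\ge1$, the average remains an $\varepsilon$-estimate. ∎

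### 5.2 Sampling Labels

For $i\in[k]$ and $y\in L$, let $D_i(y)$ be the number of conflicts $x$ with $x_i=y$. Then $\sum_yD_i(y)=D$ for every $i$.

We use the following case of the Carbery–Wright inequality [10, Theorem 8]. There is an absolute constant $c_0$ such that, for every nonzero real polynomial $G$ of degree at most $r$ in any number of independent variables uniform on $[-1,1]$, and for every $t>0$,
$$\Pr\bigl[\,|G|\le t\,(\mathbb EG^2)^{1/2}\bigr]\le c_0\,r\,t^{1/r}.\tag{4}$$

**Lemma 8.** *In $O(n)$ time we can compute positive random numbers $g_i(y)$, for all $i\in[k]$ and $y\in L$, such that if $D\ge1$, then*

1. *$\mathbb E\sum_yg_i(y)=O(D)$ for every $i$, and*
2. *$\mathbb E[1/g_i(y)]=O(1/D_i(y))$ whenever $D_i(y)\ge1$.*

*Proof.* First suppose that the entries of $a$ are independent real numbers, uniform on $[-1,1]$. Let
$$G_i(y)=\frac{\partial}{\partial a^i_y}\bigl(\Phi_{F_1}(a)-\Phi_{F_2}(a)\bigr)=\sum_{x:\,x_i=y}\Delta(x)\prod_{j\ne i}a^j_{x_j}.$$
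The monomials in this sum are distinct and orthogonal, so
$$\mathbb E\|G_i(y)\|^2=2\cdot3^{1-k}D_i(y).$$

Let $D_i(y)\ge1$. Since there are constantly many classes, some coordinate of $G_i(y)$ has second moment $\Omega(D_i(y))$. That coordinate is a polynomial of degree $k-1$. By (4), for all $t>0$,
$$\Pr\bigl[\|G_i(y)\|^2\le tD_i(y)\bigr]=O\bigl(t^{1/(2k-2)}\bigr).$$

Let $\tilde g_i(y)$ be the sum of $\|G_i(y)\|^2$ over $4k-4$ independent choices of $a$. The sum is at most $tD_i(y)$ only if every term is, and this has probability $O(t^2)$. Consequently
$$\mathbb E\Bigl[\frac{D_i(y)}{\tilde g_i(y)}\Bigr]\le1+\int_1^\infty\Pr\Bigl[\tilde g_i(y)\le\frac{D_i(y)}{z}\Bigr]dz=O(1).$$
Also $\mathbb E\sum_y\tilde g_i(y)=O(D)$.

The algorithm draws only the entries of $a$ rounded down to multiples of $2^{-b}$. The value $\tilde g_i(y)$ is a sum of $O(n^{2k-2})$ monomials of constant degree, with bounded coefficients, in variables from $[-1,1]$. For a suitable $b=O(\log n)$, rounding therefore changes it by at most $1/n$. After scaling to integers, Lemma 4 computes all the rounded values in $O(n)$ time.

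Let $g_i(y)$ be the rounded value plus $1/n$, increased to $1/n$ if necessary. Then $\tilde g_i(y)\le g_i(y)\le\tilde g_i(y)+2/n$. The left inequality gives property 2. The right one gives property 1, because $D\ge1$. ∎

**Lemma 9.** *Let $0<\beta<1$, and let $p\le1$ be a power of $1/4$ with $O(\log n)$ bits. In $O(n)$ time we can compute a random weighting with the following properties. The expected number of labels with a nonzero weight is $O(pn)$. With probability at least $1-\beta$,*
$$|W-D|\le\frac{c_1D}{\sqrt{\beta^3p^kn}},$$
*where $c_1$ is a constant.*

*Proof.* Compute the numbers of Lemma 8, and let $S_i=\sum_yg_i(y)$. Let $\rho_i(y)$ be the smallest number in $\{1,4,16,\dots\}$ that is at least $ng_i(y)/S_i$. It is found in constant time with a table of size $n$. Put
$$p_i(y)=\min\{1,\ p\,\rho_i(y)\}.$$
Independently for all $i$ and $y$, set $\omega^i(y)=1/p_i(y)$ with probability $p_i(y)$, and $\omega^i(y)=0$ otherwise. Since $\rho_i(y)\le1+4ng_i(y)/S_i$, the expected number of nonzero weights is at most $5kpn$.

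If $D=0$, then $W=0$ and we are done. So let $D\ge1$, and condition on the numbers $g_i(y)$. Every weight has mean one, so $\mathbb EW=D$. By independence,
$$\operatorname{Var}W=\sum_{\text{conflicts }x,x'}\Bigl(\prod_{i:\,x_i=x'_i}\frac1{p_i(x_i)}-1\Bigr).$$

A term is nonzero only if there are $i$ and $y$ with $x_i=x'_i=y$ and $p_i(y)<1$. In that case $p_i(y)\ge png_i(y)/S_i$, and each of the other factors is at most $1/p$. The term is then at most $S_i/(p^kng_i(y))$. For given $i$ and $y$ there are $D_i(y)^2$ pairs with $x_i=x'_i=y$. Hence
$$\operatorname{Var}W\le\frac1{p^kn}\Bigl(\sum_iS_i\Bigr)\Bigl(\sum_{i,y}\frac{D_i(y)^2}{g_i(y)}\Bigr).$$

By Lemma 8, each of the two sums has expectation $O(D)$ over the choice of the $g_i(y)$. By Markov's inequality, both are $O(D/\beta)$ with probability at least $1-2\beta/3$. In that case the conditional variance is $O(D^2/(\beta^2p^kn))$. Chebyshev's inequality, with failure probability $\beta/3$, completes the proof. ∎

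### 5.3 The Main Algorithm

**Theorem 10.** *Let $k\ge2$ be fixed and let $0<\varepsilon,\beta<1$. Given two classifiers of arity $k$ on $n$ labels, an $\varepsilon$-estimate of the number of conflicts can be computed with probability at least $1-\beta-1/n$ in expected time*
$$O\bigl(n+\varepsilon^{-2}\beta^{-3}\log^{4k+4}n\bigr).$$
*In particular, this bound holds for the triplet distance ($k=3$) and the quartet distance ($k=4$) between trees of arbitrary degree.*

*Proof.* If $\varepsilon<n^{-k}$, we classify all tuples in $O(n^{k+1})=O(\varepsilon^{-2})$ time. Otherwise, let $p$ be the largest power of $1/4$ that is at most $1/\log_2^4n$. There are two cases.

- *Case $c_1/\sqrt{\beta^3p^kn}\le\varepsilon/3$.* Compute the weighting of Lemma 9, and let $K$ be the set of labels with a nonzero weight. If $K$ is empty, return zero. Otherwise contract both classifiers to $K$ by Lemma 2, which does not change $W$, and apply Lemma 7 with error $\varepsilon/3$. With probability at least $1-\beta-1/n$, the result is an $(\varepsilon/3)$-estimate of an $(\varepsilon/3)$-estimate of $D$, and hence an $\varepsilon$-estimate of $D$. The expected time is
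$$O(n+pn\log^4n+\varepsilon^{-2}\log^6n)=O(n+\varepsilon^{-2}\log^6n).$$

- *Case $c_1/\sqrt{\beta^3p^kn}>\varepsilon/3$.* Then $n=O(\varepsilon^{-2}\beta^{-3}\log^{4k}n)$. Apply Lemma 7 directly, with all weights equal to one. Its expected time $O(n\log^4n+\varepsilon^{-2}\log^6n)$ is within the stated bound.

The statement about trees follows from Lemma 1. ∎

For constant $\beta$, the time is $O(n)$ whenever $\varepsilon\ge\log^{2k+2}n/\sqrt n$. For any fixed $0<\delta<1/4$, it is also $O(n)$ with error $\varepsilon=n^{-1/2+2\delta}$ and failure probability $O(n^{-\delta})$.

## 6 The New Algorithm for Networks

In this section we count the conflicts of arity three exactly, and apply the result to phylogenetic networks.

**Overview.** We follow the scheme of [9] of coloring, contracting and counting, but with colors that are states and maps between states. Arity three is special because, when two leaves of a triple meet at a node, only one leaf lies outside. The contracted parts of the second tree can then be summarized by counting single leaves, and these counts can be recolored without revisiting the leaves.

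### 6.1 Counting Conflicts Exactly

**Lemma 11.** *For two classifiers of arity three on $n$ labels, the conflicts that consist of three distinct labels can be counted deterministically in $O(n\log n)$ time.*

*Proof.* Balance $F_1$ by Lemma 3, and let $L(u)$ be the set of leaves below its node $u$. Then $\sum_u|L(u)|=O(n\log n)$. Let $s_0(u)$ be the state of $u$ when no mark is below it. For $y\in L(u)$, let $s_i(y,u)$ be the state of $u$ when the only mark below it is mark $i$ on $y$. All these states are computed bottom-up in $O(n\log n)$ time.

Anchor a triple of distinct labels at the lowest node $u$ of $F_1$ that has at least two of them below it. One label is then below the left child $l$, one is below the right child $r$, and one is outside $L(u)$. We count the conflicts with $x_1\in L(l)$, $x_2\in L(r)$ and $x_3\notin L(u)$. The other five cases follow by permuting the marks in both classifiers.

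*Colors.* At the node $u$, a leaf $y\in L(l)$ has color $s_1(y,l)$, and a leaf $y\in L(r)$ has color $s_2(y,r)$. The color of a leaf $z\notin L(u)$ is a map $\kappa_u(z):Q\to\mathcal C$. It gives the class as a function of the state of $u$, when mark 3 is on $z$ and no other mark is outside $L(u)$. There are constantly many colors, and the colors of $x_1,x_2,x_3$ determine $f_1(x)$.

Let $\kappa^0_u$ be the corresponding map when no mark is outside $L(u)$. At the root it is the output map. When we pass from $u$ to $l$,
$$\begin{aligned}
\kappa^0_l(q)&=\kappa^0_u(\delta_u(q,s_0(r))),\\
\kappa_l(z)(q)&=\kappa_u(z)(\delta_u(q,s_0(r)))&&\text{for }z\notin L(u),\\
\kappa_l(z)(q)&=\kappa^0_u(\delta_u(q,s_3(z,r)))&&\text{for }z\in L(r).
\end{aligned}$$
The formulas for $r$ are symmetric. Thus the new color of a leaf outside $L(u)$ depends only on its old color, and the new color of a leaf in $L(r)$ is found in constant time.

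*The contracted tree.* Let $F_2(u)$ be the tree obtained from $F_2$ by deleting all subtrees without leaves in $L(u)$ and suppressing nodes with one child. Add an extra edge above its root. Every edge $e$ of $F_2(u)$ stands for a path of $F_2$ together with the deleted subtrees hanging from it. Every leaf outside $L(u)$ lies in exactly one such piece.

A piece transforms the state at its lower end by a map from states to states. We store with $e$:

- the map $\phi_e$ that applies when the piece has no mark;
- for each color $\kappa$ and each map $\psi$, the number $n_e[\kappa,\psi]$ of leaves $z$ of color $\kappa$ in the piece for which putting mark 3 on $z$ makes the piece apply $\psi$.

This is a constant amount of information per edge. For the root $u$ of $F_1$ we have $F_2(u)=F_2$, with identity maps and zero counters.

*Counting phase.* We process $F_2(u)$ bottom-up with tables as in Lemma 4. An entry now counts placements, and is indexed by the set $J$ of placed marks, the colors of the leaves that carry them, and the state. A leaf of $L(l)$ takes mark 1 or no mark, and a leaf of $L(r)$ takes mark 2 or no mark. Internal nodes combine tables as in (2). To cross an edge $e$, we either apply $\phi_e$ or, if $3\notin J$, place mark 3 on a leaf of color $\kappa$ in $n_e[\kappa,\psi]$ ways and apply $\psi$.

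The table above the root gives the number of triples for each combination of three colors and class $f_2(x)$. Since the colors determine $f_1(x)$, this yields the number of conflicts anchored at $u$ in $O(|L(u)|)$ time.

*Contraction phase.* To obtain $F_2(l)$ from $F_2(u)$, we first recolor the counters on every edge. We then proceed bottom-up. For every subtree without leaves in $L(l)$, taken together with the edge above it, we compute two things: the state it delivers when it has no mark, and the number of its original leaves of each color for each state it delivers when that leaf has mark 3. Both follow in constant time from the children and the edge.

A node with exactly one such child is merged with its two remaining edges into one edge. The maps without marks compose. Mark 3 lies in exactly one of the merged parts, so each new counter is a sum of constantly many old ones. This takes $O(|L(u)|)$ time in total, and $F_2(r)$ is obtained in the same way.

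Summing over all nodes $u$ gives $O(n\log n)$ time. ∎

### 6.2 The Triplet Distance Between Networks

A *phylogenetic network* is a directed acyclic graph with one root, whose leaves are labeled bijectively by $L$. Following [22], a resolved triplet $xy|z$ is *consistent* with a network if there are distinct internal vertices $u$ and $v$ and directed paths from $u$ to $v$, from $u$ to $z$, from $v$ to $x$, and from $v$ to $y$, that are disjoint except for their common endpoints. The fan on $x,y,z$ is consistent if some vertex has directed paths to $x$, $y$ and $z$ that are otherwise disjoint. The triplet distance between two networks is the number of resolved triplets and fans that are consistent with exactly one of them.

A network has *level* at most $\ell$ if every biconnected component contains at most $\ell$ vertices of in-degree at least two within that component. Deleting these vertices from the component leaves a forest, so the network has treewidth at most $\ell+1$.

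We use the standard translation of logic on graphs into tree automata [2, 5, 19]. Fix $t$ and a monadic second-order formula $\varphi(x_1,\dots,x_k)$, which may quantify over sets of vertices and sets of edges. A directed graph with $N$ vertices and treewidth at most $t$ can be turned in $O(N)$ time into a labeled binary tree in which every vertex is represented by a leaf. A fixed deterministic bottom-up automaton accepts this tree, with marks on the leaves for $x_1,\dots,x_k$, exactly when $\varphi(x_1,\dots,x_k)$ holds.

**Theorem 12.** *For every fixed $t$, the triplet distance between two networks with $n$ leaves, at most $N$ vertices, and treewidth at most $t$ can be computed exactly and deterministically in $O(N+n\log n)$ time. In particular, this holds for networks of any fixed level and arbitrary degrees.*

*Proof.* Consider the statements that $x_1,x_2,x_3$ are distinct and $x_1x_2|x_3$ is consistent, and that they are distinct and their fan is consistent. Both are expressed in monadic second-order logic by quantifying over the edge sets of the paths. The translation above and Lemma 2 give, in $O(N)$ time, a pair of classifiers on $L$ for each statement, with the classes true and false.

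Let $D'$ and $D''$ be the numbers of conflicts of the two pairs, computed by Lemma 11. A resolved triplet corresponds to two tuples and a fan to six, so the distance is $D'/2+D''/6$. ∎

Applying Theorem 10 to the same classifiers gives an $\varepsilon$-estimate, with constant probability, in $O(N+\varepsilon^{-2}\operatorname{polylog}n)$ expected time.

## 7 Conclusion

We showed that the triplet and quartet distances between trees of arbitrary degree can be computed in linear expected time up to a relative error of $\operatorname{polylog}(n)/\sqrt n$. With a cache of $\Omega(\varepsilon^{-2}\log n)$ words, an $\varepsilon$-estimate costs only as many I/Os as a constant number of scans. We also gave an exact algorithm for the triplet distance between networks of fixed level whose dependence on $n$ matches that of [9] for trees. The bounds are asymptotic. The generic constructions of Section 3 have large constants, and we have not implemented the algorithms.

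The following problems remain open:

- Can the triplet distance be computed exactly in $O(n)$ time? By Section 2, this requires counting inversions in linear time.
- Is there a deterministic linear time approximation scheme for either distance?
- What is the smallest relative error for the quartet distance that can be reached in near-linear time?
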